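\documentclass[11pt]{article}
\usepackage[margin=1.2in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}{Question}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathop{\mathbb{E}}\nolimits}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\detp}{\operatorname{det}_+}
\newcommand{\eps}{\varepsilon}
\newcommand{\op}[1]{\|#1\|_{\mathrm{op}}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\claim}[2]{\par\smallskip\noindent\textbf{Claim #1.} \emph{#2}\par\noindent\textbf{Proof of Claim #1.} }
\newcommand{\qedclaim}{\hfill$\diamond$\par\smallskip}

\title{A Matrix \v{S}id\'ak--Khatri Inequality and the\\ Sharp Geometry of the Operator Norm Ball}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
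\maketitle

\begin{abstract}
Given symmetric $n\times n$ matrices with $\sum_{i=1}^m|A_i|\preceq I$, let $K$ be the set of vectors $x$ with $\op{\sum_i x_iA_i}\le\sqrt{n/m}$. Reis and Rothvoss proved that half of the Gaussian measure lies within distance $\alpha\sqrt m$ of $\frac{50}{\alpha}K$. We determine the optimal dilation as $m/n\to\infty$: it is $\frac1{2\alpha}$ for $\alpha\le\frac12$ and $2(1-\alpha)$ otherwise. In the same limit, the worst-case mean width of $K$ is $(1+o(1))\sqrt m$ and the worst-case Gaussian measure is $e^{-(0.3238\ldots+o(1))m}$.

These bounds follow from an inequality for arbitrary Gaussian matrices. If $\sum_iA_i^2\preceq I$, then $\Pr[\op{\sum_i g_iA_i}\le t]\ge\Pr[|g_1|\le t]^{Cn}$ for every $t\ge2$. The threshold $2$ is optimal, and so is the exponent up to the universal constant $C$.
\end{abstract}

\section{Introduction}

The \emph{partial coloring method} reduces many questions in discrepancy theory to a lower bound on the Gaussian measure of a symmetric convex body~\cite{Gia,Rot}. For polyhedra, the bound usually comes from the lemma of \v{S}id\'ak and Khatri~\cite{Sid,Kha}: an intersection of $n$ symmetric strips of width at least $2t$ has measure at least $\gamma_1([-t,t])^n$. In spectral problems the relevant body is
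\[
K_t:=\Big\{x\in\R^m \;\Big|\; \Big\|\sum_{i=1}^m x_iA_i\Big\|_{\mathrm{op}}\le t\Big\},
\]
where $A_1,\dots,A_m\in\R^{n\times n}$ are symmetric. This is an intersection of $n$ strips if the matrices commute, but in general it is not even a polyhedron.

Reis and Rothvoss~\cite{RR} studied this body in the setting of spectral sparsification~\cite{BSS}, where $\sum_i|A_i|\preceq I$, $m=n/\eps^2$ and $K:=K_\eps$. Their main theorem states that, for $m\ge100$ and $\eps,\alpha\in(0,1)$,
\begin{equation}\label{eq:RR}
\gamma_m\Big(\frac{50}{\alpha}K+\alpha\sqrt m\,B_2^m\Big)\ge\frac12 .
\end{equation}
They deduced that $K$ has mean width at least $\sqrt m/10000$, and they conjectured that $\gamma_m(K)\ge2^{-O(m)}$. Jambulapati, Reis and Tian~\cite{JRT} confirmed the conjecture through a general reduction from measure bounds to statements of the form~\eqref{eq:RR}.

A second line of work uses only the weaker hypothesis $\sum_iA_i^2\preceq I$. Here the natural radius is $2$, which bounds the norm of the sum when the Gaussians are replaced by free semicircular variables. The matrix concentration inequalities of Bandeira, Boedihardjo and van Handel~\cite{BBvH} reach this radius up to an error term. Bansal, Jiang and Meka~\cite{BJM} controlled that term by passing to a subspace, which costs polylogarithmic factors in $n$. Recently Akbas and Sra~\cite{AS} resolved the Matrix Spencer Conjecture. Using a truncated determinant as a weight, they proved that $\gamma_m(K_4)\ge e^{-2.62n}$, together with an estimate for larger radii. Bansal and Kook~\cite{BK} gave a simpler proof of the conjecture. Kathuria~\cite{Kat} gave an independent proof, guided by free probability, which also improves the logarithmic factor for $m<n$.

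These works determine the size of $K$ up to constant factors in the radius or in the exponent. Our goal is to find the optimal form of~\eqref{eq:RR}, and to extend the \v{S}id\'ak--Khatri bound to the whole range of radii in which it can hold.

\paragraph{Notation.}
We abbreviate $A(x):=\sum_ix_iA_i$ and $V:=\sum_iA_i^2$, and we write $|A|:=(A^2)^{1/2}$. The vector $g\sim N(0,I_m)$ is a standard Gaussian and $\gamma_m$ is its distribution. The \emph{cost} of a set $L\subseteq\R^m$ is $\ell(L):=\ln(1/\gamma_m(L))$, and $d(y,L)$ is the Euclidean distance from $y$ to $L$. The Euclidean unit ball is $B_2^m$. The \emph{mean width} of a symmetric convex set is $w(K):=2\E_{a\in S^{m-1}}[\sup_{x\in K}\langle a,x\rangle]$. For a symmetric matrix $Y$ we set $\detp(Y):=\det(Y)$ if $Y\succ0$, and $\detp(Y):=0$ otherwise.

\subsection{Our contribution}

Define $s_\alpha:=\frac1{2\alpha}$ for $0<\alpha\le\frac12$ and $s_\alpha:=2(1-\alpha)$ for $\frac12\le\alpha<1$. Our first result strengthens~\eqref{eq:RR} for all parameters. It is asymptotically optimal both for fixed $\alpha$ as $\eps\to0$ and as $\alpha/\eps\to0$.

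\begin{theorem}\label{thm:dist}
Let $A_1,\dots,A_m\in\R^{n\times n}$ be symmetric with $\sum_i|A_i|\preceq I$. Let $m=n/\eps^2$ with $0<\eps\le1$, let $K:=K_\eps$, and let $0<\alpha<1$. Then:
\begin{enumerate}
\item[(a)] $\gamma_m\big(\frac1\alpha K+\alpha\sqrt m\,B_2^m\big)\ge\frac12$.
\item[(b)] $\gamma_m\big(s_\alpha K+(\alpha+4\eps)\sqrt m\,B_2^m\big)\ge1-e^{-n}$.
\item[(c)] $\gamma_m\big(\frac2\eps\sqrt{\ln(\eps/\alpha)}\,K+\alpha\sqrt m\,B_2^m\big)\ge\frac12$ if $\alpha\le c\eps$, where $c>0$ is a universal constant.
\end{enumerate}
\end{theorem}

We also obtain the optimal constant in the conjecture of~\cite{RR}, for every dilate of $K$. Let $\psi(r):=\frac12(\ln r-1+\frac1r)$ for $r\ge1$ and $\psi(r):=0$ for $0\le r\le1$. Let $r_*=4.921\ldots$ be the maximizer of $\psi(r)/r$, and set
\[
\Psi(s):=\begin{cases}
\psi(4/s^2)=\ln\frac2s-\frac12+\frac{s^2}8 &\text{if } 0<s\le2/\sqrt{r_*},\\[1mm]
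\dfrac{4\psi(r_*)}{r_*s^2}=\dfrac{0.3238\ldots}{s^2} &\text{if } s\ge2/\sqrt{r_*}=0.901\ldots.
\end{cases}
\]

\begin{theorem}\label{thm:measure}
In the setting of Theorem~\ref{thm:dist}, one has $\gamma_m(sK)\ge e^{-(\Psi(s)+6\eps)m}$ for every $s>0$. Moreover, $w(K)\ge(1-5\eps)\sqrt m$.
\end{theorem}

Except for Theorem~\ref{thm:dist}(a), these statements are consequences of the following matrix version of the \v{S}id\'ak--Khatri lemma.

\begin{theorem}\label{thm:sidak}
Let $A_1,\dots,A_m\in\R^{n\times n}$ be symmetric with $\sum_iA_i^2\preceq I$. Then $\gamma_m(K_2)\ge16^{-n}$. Moreover, for a universal constant $C$,
\[
\gamma_m(K_t)\ge\gamma_1([-t,t])^{Cn}\qquad\text{for all }t\ge2 .
\]
\end{theorem}

For $A_i=e_ie_i^\top$ with $i\le n$ one has $\gamma_n(K_t)=\gamma_1([-t,t])^n$, so only the value of $C$ can be improved. The leading constants in the other statements cannot be improved.

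\begin{theorem}\label{thm:tight}
Fix $\alpha\in(0,1)$ and $s,\eta>0$. Let $1/\eps$ be a large enough integer, let $n$ be large enough in terms of all other parameters, and let $m=n/\eps^2$. Each of the following holds for some positive semidefinite matrices of rank at most one with $\sum_{i=1}^mA_i\preceq I$:
\begin{enumerate}
\item[(i)] $\gamma_m\big(sK+(\alpha+4\eps)\sqrt m\,B_2^m\big)\le\eta$, provided that $s<s_\alpha$;
\item[(ii)] $\gamma_m(sK)\le e^{-(\Psi(s)-\eta)m}$;
\item[(iii)] $w(K)\le(1+\eta)\sqrt m$.
\end{enumerate}
Furthermore, the factor $2$ in Theorem~\ref{thm:dist}(c) cannot be lowered, and for no $t<2$ does $\sum_iA_i^2\preceq I$ imply $\gamma_m(K_t)\ge e^{-O(n)}$.
\end{theorem}

The source of the sharp constants is a determinant inequality that needs no assumption on the size of the matrices.

\begin{theorem}\label{thm:det}
For all symmetric $A_1,\dots,A_m\in\R^{n\times n}$,
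\[
\E\Big[\detp\Big(I+\sum_{i=1}^mA_i^2-\sum_{i=1}^mg_iA_i\Big)^2\Big]\ge1 .
\]
\end{theorem}

The use of a truncated determinant as a weight comes from~\cite{AS}. The shift $I+\sum_iA_i^2$ is suggested by Lehner's formula~\cite{Leh}, which expresses the upper spectral edge of the free model as $\inf_{Z\succ0}\lambda_{\max}(Z^{-1}+\sum_iA_iZA_i)$. Our proof treats the left-hand side as a function of $(A_1,\dots,A_m)$ and shows that it can be minimized only at the origin.

\section{Preliminaries}

\paragraph{Gaussians.}
We use Gaussian integration by parts, and the concentration bound $\Pr[F(g)>\E F(g)+a]\le e^{-a^2/2}$ for $1$-Lipschitz $F$ and $a\ge0$; see~\cite{Led}. We also need two deeper results.

\begin{theorem}[Gaussian correlation inequality~\cite{Roy}]\label{thm:gci}
Closed symmetric convex sets $L,L'\subseteq\R^m$ satisfy $\ell(L\cap L')\le\ell(L)+\ell(L')$.
\end{theorem}

By taking limits, this extends to countable intersections.

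\begin{theorem}[Talagrand's inequality~\cite{Tal}]\label{thm:tal}
Let $\gamma_m(L)>0$, and let $y$ be distributed as $g$ conditioned on $L$. Then $g$ and $y$ can be coupled so that $\E\|g-y\|_2^2\le2\ell(L)$.
\end{theorem}

For $t\in\R$ let $q(t):=2\Pr[g_1>t]$. This function is log-concave, and $t\le-q'(t)/q(t)\le t+\frac1t$ for $t>0$. Hence
\begin{equation}\label{eq:q}
q(t+a-b)\le q(t)\,e^{-ta+2tb}\qquad\text{for }t\ge1\text{ and }a,b\ge0 .
\end{equation}
We say that a random vector $z$ is \emph{dominated} by $\sigma g$ if $\E F(z)\le\E F(\sigma g)$ for every convex $F\ge0$ of at most exponential growth. The next lemma lets us bound costs by running a random walk.

\begin{lemma}\label{lem:walk}
Let $\delta_1^2+\dots+\delta_J^2=1$. Draw $y_1,\dots,y_J$ in turn, where $y_j$ is a standard Gaussian conditioned on a closed symmetric convex set $L_j$ of positive measure that may depend on the earlier samples.
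\begin{enumerate}
\item[(i)] The sum $\sum_{l\le j}\delta_ly_l$ is dominated by $\sigma g$ whenever $\sigma^2\ge\sum_{l\le j}\delta_l^2$.
\item[(ii)] If $\sum_{j\le J}\delta_jy_j$ always lies in $L$, then $\ell(L)\le\sum_j\E[\ell(L_j)]$.
\end{enumerate}
\end{lemma}

\begin{proof}
For fixed $z$, the function $y\mapsto\frac12(F(z+\delta_jy)+F(z-\delta_jy))$ is even and convex. Apply Theorem~\ref{thm:gci} to $L_j$ and the sublevel sets of this function. Since $y_j$ is symmetric, we get $\E F(z+\delta_jy_j)\le\E F(z+\delta_jg)$, conditionally on the past. The right-hand side is again convex in $z$. So we may replace the steps by unconditioned Gaussians, from the last to the first. Jensen's inequality allows us to increase $\sigma$, and (i) follows.

For (ii), the samples have joint density $\prod_j\mathbf 1_{L_j}(y_j)/\gamma_m(L_j)$ with respect to $J$ independent standard Gaussians. For independent Gaussians the weighted sum has distribution $\gamma_m$. Therefore $\gamma_m(L)\ge\E[\prod_j\gamma_m(L_j)]\ge\exp(-\sum_j\E[\ell(L_j)])$.
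\end{proof}

\paragraph{Counting eigenvalues.}
The following estimates are proved in Appendix~\ref{app} by standard arguments.

\begin{lemma}\label{lem:count}
Suppose that $V\preceq I$ and that $z$ is dominated by $\sigma g$, where $0<\sigma\le1$. Let $\mathcal N(a)$ be the number of eigenvalues of $A(z)$ whose absolute value exceeds $a$. Then
\begin{enumerate}
\item[(i)] $\E\mathcal N(a)\le3\tr[V]\,e^{-a^2/2}$ for $a\ge2$;
\item[(ii)] $\E\mathcal N(a)\le45\,n\,q(a/\sigma)$ for all $a\in\R$.
\end{enumerate}
\end{lemma}

\section{Main technical result}

In this section we prove Theorem~\ref{thm:det}. Define the linear map
\[
\T(M):=\sum_{i=1}^mA_iMA_i .
\]
It is self-adjoint for the Frobenius inner product and preserves the order $\preceq$.

The strategy is to perturb a minimizing tuple in two ways. Stretching the Gaussian in one direction shows that each matrix $A(h)$ is small in a weighted norm. Applying a congruence to all the $A_i$ yields a second-order condition. The next lemma says that the two conclusions are incompatible.

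\begin{lemma}\label{lem:descent}
Let $m\ge1$, and let $A_1,\dots,A_m$ be linearly independent symmetric matrices such that $\mathrm{id}-\T$ is invertible on symmetric matrices. Let $R\succeq2I$ satisfy $\tr[RA(h)^2]\le\frac12$ for all unit vectors $h$. Then for some unit vector $h$, the matrices $H:=A(h)$ and $N:=(\mathrm{id}-\T)^{-1}(H)$ satisfy
\[
\tr[(R-I)N^2]<\tr[RH^2].
\]
\end{lemma}

The lemma is proved in Section~\ref{sec:descent}. We first derive the theorem from it.

\begin{proof}[Proof of Theorem~\ref{thm:det}]
The function $\detp(Y)^2$ is continuously differentiable on all symmetric matrices, because $\det(Y)^2$ and its gradient vanish on the boundary of the positive definite cone. Its gradient is $2\det(Y)^2Y^{-1}\succeq0$ inside the cone and $0$ elsewhere. Both the function and its gradient grow polynomially, so we may differentiate under Gaussian integrals.

Let $f(A_1,\dots,A_m):=\E[\detp(I+V-A(g))^2]$. If $\|y\|_2\le1$, then $A(y)^2\preceq V$ by Cauchy--Schwarz, and so $A(y)\preceq\frac12(I+A(y)^2)\preceq\frac12(I+V)$. Hence
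\[
f\ge\gamma_m(B_2^m)\,4^{-n}\det(I+V)^2 .
\]
Thus $f$ tends to infinity with the size of the tuple and attains a positive minimum.

Fix a minimizer. Rotating $\R^m$ does not change $f$, so we may assume that the nonzero $A_i$ are linearly independent. Delete the zero matrices. If nothing is left, then the minimum is $1$ and we are done. Otherwise we have a linearly independent tuple that minimizes $f$ among tuples of its length, which we again call $m$. We will reach a contradiction.

Set $Y_0:=I+V$ and
\[
u(Y):=\E[\detp(Y-A(g))^2],\qquad R:=\frac{\nabla u(Y_0)}{u(Y_0)}\succeq0 .
\]
Let $\mu$ be the probability measure with density $\detp(Y_0-A(y))^2/u(Y_0)$ with respect to $\gamma_m$.

\claim{I}{For a unit vector $h$ and $H:=A(h)$, one has $\E_{y\sim\mu}[\langle h,y\rangle^2]=1-2\tr[RH^2]$. In particular $\tr[RH^2]\le\frac12$.}
Compose $A(\cdot)$ with the linear map that stretches $h$ by a factor $\sqrt s$ and fixes $h^\perp$. This replaces $V$ by $V+(s-1)H^2$, and the new value of $f$ is
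\[
\int\detp\big(Y_0+(s-1)H^2-A(y)\big)^2\,s^{-1/2}\,e^{\frac12(1-1/s)\langle h,y\rangle^2}\,d\gamma_m(y).
\]
The logarithmic derivative at $s=1$ is $\tr[RH^2]-\frac12+\frac12\E_\mu[\langle h,y\rangle^2]$, and it must vanish.
\qedclaim

For the second perturbation, let $N$ be symmetric and let $W:=I-sN$, with $|s|$ small. Replace every $A_i$ by $W^{-1/2}A_iW^{-1/2}$. The logarithm of the new value of $f$ is
\begin{equation}\label{eq:F}
F(s):=\ln u(Y_s)-2\ln\det(I-sN),
\end{equation}
where
\[
Y_s:=W+\T(W^{-1})=Y_0-s\big(N-\T(N)\big)+s^2\,\T(N^2)+O(s^3).
\]
The function $F$ has a minimum at $s=0$.

\claim{II}{One has $R-\T(R)=2I$. Hence $R\succeq2I$, and $\mathrm{id}-\T$ is invertible on symmetric matrices.}
For all symmetric $N$ we have $0=F'(0)=-\tr[R(N-\T(N))]+2\tr[N]$. Since $\T$ is self-adjoint, this is the claimed identity, and $\T(R)\succeq0$ gives $R\succeq2I$. It also follows that $\T(R)\preceq(1-2/\op R)R$, so $\T^k(R)\to0$. Every symmetric $N$ lies between two multiples of $R$, so $\T^k(N)\to0$ as well. In particular $\T(N)=N$ forces $N=0$.
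\qedclaim

\claim{III}{For a unit vector $h$, the matrices $H:=A(h)$ and $N:=(\mathrm{id}-\T)^{-1}(H)$ satisfy $\tr[(R-I)N^2]\ge\tr[RH^2]$.}
For this $N$, the linear term of $Y_s$ is $-sH$. We absorb it by translating the Gaussian by $sh$:
\[
u(Y_s)=\int\detp\big(Y_0+s^2\,\T(N^2)+O(s^3)-A(y)\big)^2\,e^{s\langle h,y\rangle-s^2/2}\,d\gamma_m(y).
\]
The perturbation inside the determinant is now of order $s^2$, so one continuous derivative suffices for the expansion. With $b:=\E_\mu[\langle h,y\rangle]$ we get
\begin{align*}
\frac{u(Y_s)}{u(Y_0)}&=1+bs+s^2\Big(\tfrac12\E_\mu[\langle h,y\rangle^2]-\tfrac12+\tr[R\,\T(N^2)]\Big)+o(s^2)\\
&=1+bs+s^2\Big(\tr[(R-2I)N^2]-\tr[RH^2]\Big)+o(s^2),
\end{align*}
where the second line uses Claims I and II. Also $-2\ln\det(I-sN)=2s\tr[N]+s^2\tr[N^2]+O(s^3)$. Hence the coefficient of $s^2$ in~\eqref{eq:F} is $\tr[(R-I)N^2]-\tr[RH^2]-b^2/2$, and it must be nonnegative.
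\qedclaim

By Claims I and II, the hypotheses of Lemma~\ref{lem:descent} hold. Its conclusion contradicts Claim III.
\end{proof}

The first statement of Theorem~\ref{thm:sidak} follows at once.

\begin{corollary}\label{cor:two}
If $V\preceq I$, then $\ell(K_2)\le4\ln\det(I+V)\le\min\{n\ln16,\ 4\tr[V]\}$.
\end{corollary}

\begin{proof}
Apply Theorem~\ref{thm:det} to the block diagonal matrices $\mathrm{diag}(A_i,-A_i)$. This gives
\[
1\le\E\big[\detp(I+V-A(g))^2\,\detp(I+V+A(g))^2\big].
\]
The integrand vanishes outside $K_2$. By concavity of $\ln\det$, it is at most $\det(I+V)^4$.
\end{proof}

\section{Finding a descent direction}\label{sec:descent}

If $N$ were equal to $H$, the conclusion of Lemma~\ref{lem:descent} would be immediate. We show by averaging that the difference $N-H=\T(N)$ is small enough in some direction.

\begin{proof}[Proof of Lemma~\ref{lem:descent}]
For $P\succ0$, the formula $\|M\|_P:=\tr[M^\top PM]^{1/2}$ defines a Euclidean norm on $\R^{n\times n}$. We must find $h$ with $\|N\|_{R-I}<\|H\|_R$.

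\claim{I}{There is a unit vector $h$ with $\|\T(N)\|_R^2\le\frac12\|H\|_F^2\,\|N\|_F^2$.}
View $\T$ as a map from $(\R^{n\times n},\|\cdot\|_F)$ to $(\R^{n\times n},\|\cdot\|_R)$. Its squared Hilbert--Schmidt norm is
\begin{equation}\label{eq:HS}
\sum_{k,l=1}^n\|\T(e_ke_l^\top)\|_R^2=\sum_{i,j=1}^m\tr[A_iRA_j]\cdot\tr[A_iA_j]\le\frac12\sum_{i=1}^m\|A_i\|_F^2 .
\end{equation}
The inequality holds because $(\tr[A_iRA_j])_{i,j}\preceq\frac12I_m$ by assumption, while $(\tr[A_iA_j])_{i,j}\succeq0$.

The linear map $h\mapsto N$ is injective. Its singular value decomposition provides an orthonormal basis $h_1,\dots,h_m$ of $\R^m$ whose images $N_1,\dots,N_m$ are nonzero and pairwise orthogonal in the Frobenius inner product. The matrices $N_a/\|N_a\|_F$ extend to an orthonormal basis of $\R^{n\times n}$. So~\eqref{eq:HS} gives
\[
\sum_{a=1}^m\frac{\|\T(N_a)\|_R^2}{\|N_a\|_F^2}\le\frac12\sum_{i=1}^m\|A_i\|_F^2=\frac12\sum_{a=1}^m\|A(h_a)\|_F^2 .
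\]
Hence one of the vectors $h_a$ satisfies the claim.
\qedclaim

Fix this $h$ and write $D:=\T(N)=N-H$. Set $x:=\|H\|_F$ and $z:=\|D\|_F$. Then $0<x^2\le\frac14$, by linear independence and $R\succeq2I$. Claim I and $\|N\|_F\le x+z$ imply
\[
\|D\|_{R-I}^2\le\frac12x^2(x+z)^2-z^2=\frac{x^4}2+x^3z-\Big(1-\frac{x^2}2\Big)z^2\le\frac{x^4}{2-x^2},
\]
where the last step maximizes over $z$. On the other hand, $\|H\|_R^2-\|H\|_{R-I}^2=x^2$ and $\|H\|_R^2\le\frac12$. Therefore
\[
(\|H\|_R+\|H\|_{R-I})^2\le2\|H\|_R^2+2\|H\|_{R-I}^2\le2-2x^2<2-x^2,
\]
and so
\[
\|H\|_R-\|H\|_{R-I}=\frac{x^2}{\|H\|_R+\|H\|_{R-I}}>\frac{x^2}{\sqrt{2-x^2}}\ge\|D\|_{R-I}.
\]
The triangle inequality now gives $\|N\|_{R-I}\le\|H\|_{R-I}+\|D\|_{R-I}<\|H\|_R$.
\end{proof}

\section{From radius 2 to all radii}

We now complete the proof of Theorem~\ref{thm:sidak}. Throughout this section $V\preceq I$. The idea is to build the Gaussian in steps, and in each step to protect the few eigenvectors whose eigenvalues are already large. This is in the spirit of Cuculescu's projections for noncommutative martingales~\cite{Cuc}. Corollary~\ref{cor:two} makes the price of protection proportional to the number of protected vectors.

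For an orthogonal projection $P$, with $Q:=I-P$, define
\[
L(P,T):=\{y\in\R^m\mid\op{A(y)-QA(y)Q}\le2T\}.
\]
This is the body $K_T$ of the matrices $B_i:=\frac12(A_i-QA_iQ)$. We have $B_i^2\preceq\frac12(A_i^2+QA_i^2Q)$ and $4\|B_i\|_F^2=\|PA_i\|_F^2+\|QA_iP\|_F^2\le2\tr[PA_i^2]$. Hence
\begin{equation}\label{eq:B}
\sum_iB_i^2\preceq I\qquad\text{and}\qquad\sum_i\tr[B_i^2]\le\tfrac12\rank(P).
\end{equation}
In particular $\ell(L(P,2))\le2\rank(P)$ by Corollary~\ref{cor:two}. We start with a crude bound.

\begin{lemma}\label{lem:crude}
If $V\preceq I$ and $t\ge64$, then $\ell(K_t)\le100\tr[V]\,e^{-t^2/32}$.
\end{lemma}

\begin{proof}
Run the walk of Lemma~\ref{lem:walk} with $16$ steps of size $\frac14$. Let $z$ be the current position and $S:=A(z)$. Let $P$ be the spectral projection of $S$ for the eigenvalues of absolute value larger than $t/4$. Condition the next sample $y$ on $K_{2t}\cap L(P,2)$. The new matrix is
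\[
S+\tfrac14A(y)=PSP+Q\big(S+\tfrac14A(y)\big)Q+\tfrac14\big(A(y)-QA(y)Q\big),
\]
and its norm is at most $\max\{\op S,\frac t4+\frac t2\}+1$. After $16$ steps the norm is at most $\frac{3t}4+16\le t$. Lemma~\ref{lem:walk}, Theorem~\ref{thm:gci} and Lemma~\ref{lem:count}(i) now give
\[
\ell(K_t)\le16\,\ell(K_{2t})+96\tr[V]\,e^{-t^2/32}.
\]
Lemma~\ref{lem:count}(i) with $z=g$ shows that $16^j\ell(K_{2^jt})\to0$ as $j\to\infty$. Iterating therefore yields
\[
\ell(K_t)\le96\tr[V]\sum_{j\ge0}16^je^{-4^jt^2/32}\le100\tr[V]\,e^{-t^2/32}.\qedhere
\]
\end{proof}

For the sharp bound, we shorten the steps towards the end of the walk, and we protect eigenvectors more strongly the larger their eigenvalues are.

\begin{proof}[Proof of Theorem~\ref{thm:sidak}]
Set $C_0:=1536$, and suppose first that $t\ge2C_0^2$. Let $J:=\lceil t\rceil\le2t$. We number the steps \emph{backwards}, $j=J,J-1,\dots,1$, and set
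\[
\delta_j^2:=\frac{2j-1}{J^2},\qquad r_j:=t-\frac{j^2}{48t}.
\]
Let $z$ be the position before step $j$, and let $S:=A(z)$. For $i\ge0$, let $P_i$ be the spectral projection of $S$ for the eigenvalues of absolute value larger than $r_j-2^i/t$. We condition the sample in step $j$ on
\[
L_j:=\bigcap_{i\ge0}L\big(P_i,\,64\cdot2^{i/2}\big).
\]

\claim{I}{One has $\sum_j\E[\ell(L_j)]\le n\,q(t)$.}
By Theorem~\ref{thm:gci}, Lemma~\ref{lem:crude} and~\eqref{eq:B},
\[
\ell(L_j)\le50\sum_{i\ge0}\rank(P_i)\,e^{-128\cdot2^i}<\infty .
\]
The steps before step $j$ have total variance $1-j^2/J^2$. Hence $z$ is dominated by $\sigma g$, where $1/\sigma:=1+\frac{j^2}{2J^2}\le\frac32$. For $a\ge0$ we have $(t-a)/\sigma\ge t+\frac{j^2}{8t}-\frac32a$. Take $a=(j^2/48+2^i)/t$. Then Lemma~\ref{lem:count}(ii) and~\eqref{eq:q} give
\[
\E[\rank(P_i)]\le45\,n\,q(t)\,e^{-j^2/8+3ta}=45\,n\,q(t)\,e^{-j^2/16+3\cdot2^i}.
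\]
The claim follows since $2250\sum_{j\ge1}e^{-j^2/16}\sum_{i\ge0}e^{-125\cdot2^i}\le1$.
\qedclaim

\claim{II}{Every $y\in L_j$ satisfies $\op{S+\delta_jA(y)}\le\max\{\op S+C_0\delta_j,\ r_j+C_0^2j/t\}$.}
The projections $P_i$ increase and eventually equal $I$. Decompose a unit vector $v$ into the orthogonal pieces $v_i:=(P_i-P_{i-1})v$, where $P_{-1}:=0$. Since $y\in L_j$, we have $\op{P_iA(y)}\le128\cdot2^{i/2}$. Hence
\[
|v^\top A(y)v|\le128\sum_{i,l\ge0}2^{\min\{i,l\}/2}\|v_i\|_2\|v_l\|_2\le C_0\sum_{i\ge0}2^{i/2}\|v_i\|_2^2 .
\]
For the second inequality, write $2^{\min\{i,l\}/2}=2^{-|i-l|/4}\,2^{i/4}\,2^{l/4}$, and use AM-GM together with $\sum_{k\in\mathbb Z}2^{-|k|/4}<12$. The pieces $v_i$ lie in orthogonal spectral subspaces of $S$, so
\[
|v^\top(S+\delta_jA(y))v|\le(\op S+C_0\delta_j)\|v_0\|_2^2+\sum_{i\ge1}\Big(r_j-\frac{2^i}{2t}+C_0\delta_j2^{i/2}\Big)\|v_i\|_2^2 .
\]
Finally, $C_0\delta_j2^{i/2}-\frac{2^i}{2t}\le\frac12C_0^2\delta_j^2t\le C_0^2j/t$.
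\qedclaim

By Cauchy--Schwarz, $\sum_{l\le j}\delta_l\le j^{3/2}/J$. Iterating Claim II, we see that the final matrix has norm at most
\[
\max\Big\{C_0\sqrt{2t},\ \ t+\frac1t\max_{j\ge1}\Big(C_0^2j+C_0j^{3/2}-\frac{j^2}{48}\Big)\Big\}\le t+\frac{C_1}t
\]
for a universal constant $C_1$. Lemma~\ref{lem:walk} and Claim I give $\ell(K_{t+C_1/t})\le n\,q(t)$.

Now let $t$ exceed a sufficiently large constant $t_0$, and apply this bound with $t':=t-2C_1/t\ge t/2$ in place of $t$. Then $t'+C_1/t'\le t$, and~\eqref{eq:q} gives $\ell(K_t)\le n\,q(t')\le e^{4C_1}n\,q(t)$. For $2\le t\le t_0$, Corollary~\ref{cor:two} gives $\ell(K_t)\le n\ln16$. So for a suitable $C$ and all $t\ge2$,
\begin{equation}\label{eq:cost}
\ell(K_t)\le C\,n\,q(t).
\end{equation}
The theorem follows because $\gamma_1([-t,t])=1-q(t)\le e^{-q(t)}$.
\end{proof}

\section{Distance, mean width and Gaussian measure}

We return to matrices with $\sum_i|A_i|\preceq I$. To apply Corollary~\ref{cor:two}, we shrink the coordinates that belong to matrices of large norm.

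\begin{proof}[Proof of Theorem~\ref{thm:dist}(b) and Theorem~\ref{thm:measure}]
Fix $s>0$ and set
\[
r_i:=\frac{4\op{A_i}}{s^2\eps^2},\qquad c_i:=\max\{1,r_i\}^{-1/2},\qquad D:=\mathrm{diag}(c_1,\dots,c_m).
\]
Since $\sum_i\op{A_i}\le\sum_i\tr[|A_i|]\le n$, the average of the $r_i$ is at most $4/s^2$. Moreover,
\[
\sum_ic_i^2A_i^2\preceq\sum_ic_i^2\op{A_i}\,|A_i|\preceq\frac{s^2\eps^2}4I .
\]
By Corollary~\ref{cor:two}, the set $L:=D^{-1}(sK)$ has cost at most $n\ln16$. Let $y$ be a Gaussian conditioned on $L$. By Theorem~\ref{thm:tal}, we can couple it to $g$ so that $(\E\|g-y\|_2^2)^{1/2}\le2.4\sqrt n$.

\emph{Distance.} Take $s=s_\alpha$. As $Dy\in sK$, we have $d(g,sK)\le\|g-Dg\|_2+\|g-y\|_2$. Consider the function that equals $r/16$ on $[0,4]$ and $(1-r^{-1/2})^2$ on $[4,\infty)$. It is concave and increasing, and its value at $4/s_\alpha^2$ is $\alpha^2$. Its value at $r_i$ is at least $(1-c_i)^2$, because $c_i(1-c_i)\le\frac14$. Jensen's inequality gives $\sum_i(1-c_i)^2\le\alpha^2m$, and so
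\begin{equation}\label{eq:L2}
\big(\E[d(g,s_\alpha K)^2]\big)^{1/2}\le(\alpha+2.4\eps)\sqrt m .
\end{equation}
The distance is $1$-Lipschitz, so it exceeds its mean by more than $\sqrt{2n}=\sqrt2\,\eps\sqrt m$ with probability at most $e^{-n}$. This proves Theorem~\ref{thm:dist}(b).

\emph{Mean width.} If $x$ is the point of $K$ closest to $g$, then $\langle g,x\rangle\ge\|g\|_2^2-\|g\|_2\,d(g,K)$. Cauchy--Schwarz and~\eqref{eq:L2} with $\alpha=\frac12$ give $\E[\sup_{x\in K}\langle g,x\rangle]\ge(\frac12-2.4\eps)m$. The left-hand side equals $\frac12w(K)\,\E\|g\|_2\le\frac12w(K)\sqrt m$.

\emph{Measure.} Let $s$ be arbitrary again. A change of variables gives
\[
\gamma_m(sK)=\gamma_m(L)\cdot\det(D)\cdot\E\Big[\exp\Big(\frac12\sum_i(1-c_i^2)y_i^2\Big)\Big].
\]
From $y_i^2\ge g_i^2+2g_i(y_i-g_i)$ and Cauchy--Schwarz we get
\[
\frac12\sum_i(1-c_i^2)\E[y_i^2]\ge\frac12\sum_i(1-c_i^2)-2.4\sqrt{mn}.
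\]
Note that $-\ln c_i-\frac12(1-c_i^2)=\psi(r_i)$. So Jensen's inequality yields
\[
\ell(sK)\le\sum_i\psi(r_i)+n\ln16+2.4\sqrt{mn}\le\sum_i\psi(r_i)+6\eps m .
\]
The function $\psi$ is concave on $[2,\infty)$, and its tangent at $r_*$ passes through the origin. Replacing $\psi$ by this tangent on $[0,r_*]$ gives a concave increasing majorant, whose value at $4/s^2$ is $\Psi(s)$. Hence $\sum_i\psi(r_i)\le\Psi(s)\,m$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dist}(c)]
We have $V\preceq\sum_i|A_i|\preceq I$. Let $t:=2\sqrt{\ln(\eps/\alpha)}$. If $c$ is small enough, then $t\ge\max\{2,4C\}$. Theorem~\ref{thm:tal}, \eqref{eq:cost} and $q(t)\le e^{-t^2/2}/t$ give
\[
\E[d(g,K_t)^2]\le2Cn\,q(t)\le\frac{2C}t\,\alpha^2m\le\frac{\alpha^2m}2 .
\]
Markov's inequality finishes the proof.
\end{proof}

Part (a) has a short independent proof. We project onto the body with a logarithmic barrier and integrate by parts, as in Stein's risk estimate~\cite{Ste}.

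\begin{proof}[Proof of Theorem~\ref{thm:dist}(a)]
We show that $\E[d(g,K_t)^2]\le n/(2t^2)$ for every $t>0$. The claim then follows from Markov's inequality with $t=\eps/\alpha$.

Let $\kappa:=1/(4t^2)$. On the interior of $K_t$, define
\[
G_\pm:=(tI\mp A(x))^{-1},\qquad\Phi(x):=\kappa\ln\det G_++\kappa\ln\det G_- .
\]
The function $\Phi$ is smooth, convex and bounded below, and it tends to infinity at the boundary. Let $x=x(g)$ minimize $\frac12\|x-g\|_2^2+\Phi(x)$. Then $g-x=\nabla\Phi(x)$. The map $g\mapsto x$ has Jacobian $(I+M)^{-1}$, where $M:=\nabla^2\Phi(x)\succeq0$, so it is $1$-Lipschitz. Integration by parts and $((I+M)^{-1})_{ii}\ge1/(1+M_{ii})$ give
\[
\E\langle g,g-x\rangle=\E\tr[I-(I+M)^{-1}]\le\E\sum_i\frac{M_{ii}}{1+M_{ii}}\le\frac12\E\sum_i\sqrt{M_{ii}} .
\]
Here $M_{ii}=\kappa\sum_\pm\|G_\pm^{1/2}A_iG_\pm^{1/2}\|_F^2$. The triangle inequality over the spectral decomposition of $A_i$ shows that $\|G_\pm^{1/2}A_iG_\pm^{1/2}\|_F\le\tr[G_\pm|A_i|]$, a bound that is also used in~\cite{RR}. Hence $\sum_i\sqrt{M_{ii}}\le\sqrt\kappa\,\tr[G_++G_-]$. On the other hand,
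\[
\langle x,g-x\rangle=\kappa\tr[A(x)(G_+-G_-)]=\kappa t\tr[G_++G_-]-2\kappa n .
\]
This also shows that $\tr[G_++G_-]$ is integrable. Since $\frac12\sqrt\kappa=\kappa t$, subtracting gives $\E\|g-x\|_2^2\le2\kappa n=n/(2t^2)$.
\end{proof}

\section{Matching examples}

The extremal examples come from random unit vectors. The point of the next lemma is that its lower bound holds for all $x$ simultaneously.

\begin{lemma}\label{lem:frame}
Fix $\beta\ge1$ and $\theta\in(0,1)$, and let $n\to\infty$ with $k/n\to\beta$. Draw $u_1,\dots,u_k\in S^{n-1}$ independently and uniformly, and set $U(x):=\sum_ix_iu_iu_i^\top$. With probability $1-o(1)$,
\[
\sum_iu_iu_i^\top\preceq(\sqrt\beta+2)^2I\qquad\text{and}\qquad\op{U(x)}\ge(2-\theta)\frac{\|x\|_2}{\sqrt n}\quad\text{for all }x\in\R^k .
\]
\end{lemma}

We use the Marchenko--Pastur theorem~\cite{MP,SB} in the following form. Suppose that the entries of deterministic vectors $x\in\R^k$ are uniformly bounded and that their empirical distribution converges to $\nu$. Then the eigenvalue distribution of $U(x)$ converges weakly in probability to a probability measure $\mu$, and $G(z):=\int\frac{d\mu(y)}{z-y}$ satisfies
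\begin{equation}\label{eq:MP}
z=\frac1{G(z)}+\beta\int\frac{\tau\,d\nu(\tau)}{1-\tau G(z)}\qquad(\operatorname{Im}z>0).
\end{equation}
The version in~\cite{SB} covers vectors from $N(0,\frac1nI_n)$. Their lengths are uniformly $1+o(1)$ with probability $1-o(1)$, so normalizing them does not change the limit.

\begin{proof}[Proof of Lemma~\ref{lem:frame}]
The first assertion holds because an $n\times k$ standard Gaussian matrix has norm at most $(1+o(1))(\sqrt n+\sqrt k)$ with probability $1-o(1)$. For the second, set $t:=2-\theta$ and normalize $\|x\|_2^2=n$.

Given $u_i$, the variables $n^2\langle u_i,u_j\rangle^4$ for $j\ne i$ are independent, with mean at most $3$ and bounded fourth moment. Markov's inequality for the fourth central moment of their sum shows that $\sum_{j\ne i}\langle u_i,u_j\rangle^4\le4\beta/n$ with probability $1-O(n^{-2})$. So with probability $1-o(1)$ this holds for all $i$, and then $|u_i^\top U(x)u_i|\ge|x_i|-2\sqrt\beta$ by Cauchy--Schwarz. It remains to treat the vectors in
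\[
\mathcal S_n:=\{x\in\R^k\mid\|x\|_2^2=n,\ \|x\|_\infty\le2+2\sqrt\beta\}.
\]
Let $\varphi(y):=\min\{1,(|y|-t)_+\}$ and $F(x):=\frac1n\tr[\varphi(U(x))]$. It suffices to show that $F>0$ on $\mathcal S_n$.

\claim{I}{There is $a>0$ such that $\E F(x)\ge3a$ for all large $n$ and all $x\in\mathcal S_n$.}
Otherwise a subsequence yields $\mu$ and $\nu$ as in~\eqref{eq:MP}, with $\beta\int\tau^2d\nu=1$ and with $\mu$ supported on $[-t,t]$. Fix $b\in(t,2)$, and set $p:=G(b)>0$ and $p':=-G(-b)>0$.

Taking imaginary parts in~\eqref{eq:MP} gives
\[
\beta\int\frac{\tau^2}{|1/G(z)-\tau|^2}\,d\nu(\tau)\le1 .
\]
By Fatou's lemma, this remains true for real $z$ with $|z|>t$. For such $z$, the values $\omega=1/G(z)$ are nonzero and fill two open half-lines, which contain $[1/p,\infty)$ and $(-\infty,-1/p']$. On these half-lines $\nu([\omega-\delta,\omega+\delta])=O(\delta^2)$ locally uniformly, so $\nu$ vanishes there. Thus $\nu$ is supported on a compact subset of $(-1/p',1/p)$, and~\eqref{eq:MP} extends to $z=\pm b$. Subtracting the two equations gives
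\[
2b=\frac{p+p'}{pp'}+(p+p')\,\beta\int\frac{\tau^2\,d\nu(\tau)}{(1-\tau p)(1+\tau p')}\ge\frac{p+p'}{pp'}+\frac{4pp'}{p+p'}\ge4 .
\]
Here we used $0<(1-\tau p)(1+\tau p')\le(p+p')^2/(4pp')$. This contradicts $b<2$.
\qedclaim

By Lidskii's inequality, $Y\mapsto\tr[\varphi(Y)]$ is $1$-Lipschitz in the trace norm. Hence, for $x\in\mathcal S_n$, the value $F(x)$ is $\frac2{\sqrt n}$-Lipschitz as a function of $(u_1,\dots,u_k)\in\R^{nk}$. On $(S^{n-1})^k$, a $1$-Lipschitz function falls below its mean by more than $r$ with probability at most $e^{-\Omega(nr^2)}$; see~\cite{Led}. Therefore $\Pr[F(x)<2a]\le e^{-\Omega(n^2)}$.

Also $|F(x)-F(x')|\le\frac kn\|x-x'\|_\infty$. The set $\mathcal S_n$ has an $\frac{an}k$-net in $\|\cdot\|_\infty$ of size $e^{O(n)}$. A union bound over this net shows that $F\ge a$ on $\mathcal S_n$ with probability $1-o(1)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tight}]
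Fix $\lambda\in(0,1]$, and apply Lemma~\ref{lem:frame} with $k:=\lfloor\lambda m\rfloor$, $\beta:=\lambda/\eps^2$ and $\theta:=\eps$. Let $A_i:=u_iu_i^\top/(\sqrt\beta+2)^2$ for $i\le k$, and $A_i:=0$ for $i>k$. Then $\sum_iA_i\preceq I$, and every $x\in sK$ satisfies
\[
\|(x_1,\dots,x_k)\|_2\le\frac{s(\sqrt\lambda+2\eps)^2}{2-\eps}\sqrt m=\Big(\frac{s\lambda}2+O(\eps)\Big)\sqrt m .
\]

For (i), take $\lambda:=\min\{1,4\alpha^2\}$. With probability tending to $1$ as $n\to\infty$, we have $d(g,sK)\ge(\sqrt\lambda-s\lambda/2-O(\eps))\sqrt m$. This suffices because $\sqrt\lambda-s\lambda/2>\sqrt\lambda-s_\alpha\lambda/2=\alpha$.

For (ii), take $\lambda:=\min\{1,4/(r_*s^2)\}$, so that $\lambda\,\psi(4/(\lambda s^2))=\Psi(s)$. The claim follows from the Chernoff bound
\begin{equation}\label{eq:chi}
\Pr[g_1^2+\dots+g_k^2\le k/r]\le e^{-k\psi(r)} .
\end{equation}

For (iii), take $\lambda=s=1$. Then $K$ lies in a ball of radius $(\frac12+O(\eps))\sqrt m$.

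Next, let $t<2$. Take $m=k=\beta n$ and $A_i:=u_iu_i^\top/(\sqrt\beta+2)$, so that $\sum_iA_i^2\preceq I$. If $\theta$ is small and the integer $\beta$ is large, then $K_t\subseteq\rho\sqrt m\,B_2^m$ for some $\rho<1$ that depends only on $t$. By~\eqref{eq:chi} we have $\ell(K_t)\ge\psi(\rho^{-2})\,\beta n$, and $\beta$ can be arbitrarily large.

Finally, let $A_i:=e_ie_i^\top$ for $i\le n$, and $A_i:=0$ otherwise. Then $d(g,K_t)^2$ is at least the number of $i\le n$ with $|g_i|>t+1$. As $n\to\infty$, this number is $(1+o(1))\,n\,q(t+1)$ with high probability. Let $t=b\sqrt{\ln(\eps/\alpha)}$ with $b<2$. As $\alpha/\eps\to0$ we have $q(t+1)=(\alpha/\eps)^{b^2/2+o(1)}$, which is much larger than $(\alpha/\eps)^2=\alpha^2m/n$. So Theorem~\ref{thm:dist}(c) fails with $b$ in place of $2$.
\end{proof}

\section{Open questions}

The constant $C$ in our proof of Theorem~\ref{thm:sidak} is very large. We do not know whether it is needed at all.

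\begin{question}
Does $\sum_iA_i^2\preceq I$ imply $\gamma_m(K_t)\ge\gamma_1([-t,t])^n$ for every $t\ge2$?
\end{question}

A positive answer to the next question would improve $16^{-n}$ to $4^{-n}$.

\begin{question}
Does Theorem~\ref{thm:det} remain true with the exponent $2$ replaced by $1$?
\end{question}

Theorems~\ref{thm:measure} and~\ref{thm:tight} match only in the limit $\eps\to0$.

\begin{question}
For a fixed ratio $m/n$, what is the supremum of $\frac1m\ln(1/\gamma_m(K))$ over all symmetric matrices with $\sum_i|A_i|\preceq I$?
\end{question}

\appendix
\section{Proof of the eigenvalue estimates}\label{app}

The moment bound below is a form of the noncommutative Khintchine inequality~\cite{Buc}. The use of truncated cubes for tail bounds is familiar from the scalar case; see~\cite{Pin}.

\begin{proof}[Proof of Lemma~\ref{lem:count}]
Replacing $z$ by $z/\sigma$, we may assume that $\sigma=1$. Let $\varphi\in C^2(\R)$ be such that $\varphi''$ is nonnegative and convex. Then $Y\mapsto\tr[\varphi(Y)]$ is convex. In an eigenbasis of $Y$, its second derivative in direction $B$ is
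\[
\sum_{k,l}\frac{\varphi'(\lambda_k)-\varphi'(\lambda_l)}{\lambda_k-\lambda_l}B_{kl}^2\le\sum_{k,l}\frac{\varphi''(\lambda_k)+\varphi''(\lambda_l)}2B_{kl}^2=\tr[\varphi''(Y)B^2],
\]
where the quotient means $\varphi''(\lambda_k)$ if $\lambda_k=\lambda_l$. Since $V\preceq I$, it follows that
\begin{equation}\label{eq:lap}
\sum_{i=1}^m\frac{d^2}{ds^2}\Big|_{s=0}\tr[\varphi(Y+sA_i)]\le\tr[\varphi''(Y)].
\end{equation}
Write $X:=A(g)$.

(i) Integration by parts and~\eqref{eq:lap} with $\varphi(y)=y^{2p}$ give $\E\tr[X^{2p}]\le(2p-1)\E\tr[X^{2p-2}]$. As $\E\tr[X^2]=\tr[V]$, we get $\E\tr[X^{2p}]\le(2p-1)!!\,\tr[V]$ for all $p\ge1$. By domination,
\[
(\cosh(a^2)-1)\,\E\mathcal N(a)\le\E\tr[\cosh(aX)-I]\le\tr[V]\,e^{a^2/2}.
\]
For $a\ge2$ we have $\cosh(a^2)-1\ge e^{a^2}/3$, which proves (i).

(ii) The bound is trivial for $a\le1$, as then $45\,q(a)\ge1$. For $a>1$, take $\varphi(y):=(|y|-a+\frac1a)_+^3$. Let $Y_s:=\sqrt s\,X+\sqrt{1-s}\,g_0I$, where $g_0$ is an independent standard Gaussian. Integration by parts and~\eqref{eq:lap} show that $\frac d{ds}\E\tr[\varphi(Y_s)]\le0$ for $0<s<1$. Combining this with domination and~\eqref{eq:q}, we get
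\[
\frac{\E\mathcal N(a)}{a^3}\le\E\tr[\varphi(X)]\le n\E\varphi(g_0)=n\int_0^\infty3x^2\,q\big(a-\tfrac1a+x\big)\,dx\le\frac{6e^2\,n\,q(a)}{a^3}.
\]
Since $6e^2<45$, this proves (ii).
\end{proof}

\end{document}
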